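# The CP-violating type-II 2HDM: exact allowed region and limits on charged Higgs benchmarks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We identify the 125 GeV scalar with the lightest Higgs boson $H_1$ of the CP-violating Two-Higgs-Doublet Model. For given limits on two quartic couplings, we determine in closed form which couplings of $H_1$ are compatible with a stable vacuum. Together with unitarity, this turns one measured ratio of rates into an upper bound on ${\rm BR}(H^\pm\to W^\pm H_1)$, valid for all $\tan\beta\ge1$ and all CP phases. For $\lambda_4\ge|\lambda_5|$ and rates near their Standard Model values, the underlying bound on the coupling is optimal to within 1%. Explicit benchmarks are given.

## 1. Introduction and notation

The Higgs boson discovered at the LHC [1] has couplings close to those of the Standard Model (SM). How much room does this leave for a charged Higgs boson that decays to it? Basso et al. [2] studied this question in the type-II Two-Higgs-Doublet Model (2HDM) with CP violation. They scanned the mixing angles and selected benchmarks for $pp\to H^\pm W^\mp\to W^+W^-H_1$. Recent studies of the model [3,4] use far more data, but they too rely on scans, which can miss allowed regions [4].

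We replace the scan by inequalities. The main difficulty is that decay rates measure only the modulus of a Yukawa coupling, whereas $H^\pm\to W^\pm H_1$ also grows with its phase. We find that positivity of the potential ties the phase to the modulus, and we determine the resulting region exactly. The analysis is at tree level, and all numbers follow by substitution in the formulas.

The potential is

$$
\begin{aligned}
V={}&\tfrac{\lambda_1}{2}(\Phi_1^\dagger\Phi_1)^2+\tfrac{\lambda_2}{2}(\Phi_2^\dagger\Phi_2)^2+\lambda_3(\Phi_1^\dagger\Phi_1)(\Phi_2^\dagger\Phi_2)+\lambda_4|\Phi_1^\dagger\Phi_2|^2+{\rm Re}\,[\lambda_5(\Phi_1^\dagger\Phi_2)^2]\\
&-\tfrac12\left\{m_{11}^2\Phi_1^\dagger\Phi_1+m_{22}^2\Phi_2^\dagger\Phi_2+2\,{\rm Re}\,[m_{12}^2\Phi_1^\dagger\Phi_2]\right\},
\end{aligned}\tag{1.1}
$$

with complex $\lambda_5$ and $m_{12}^2$. Let $c=\cos\beta$, $s=\sin\beta$ and $\tau=\cot^2\beta$. Throughout we take $\tan\beta\ge1$ and $M_{H^\pm}^2>0$. The neutral fields are

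$$\sqrt2\,\Phi_1^0=vc+\eta_1-is\eta_3,\qquad \sqrt2\,\Phi_2^0=vs+\eta_2+ic\eta_3 .$$

The mass eigenstates $H_j=R_{jk}\eta_k$ have $M_1\le M_2\le M_3$. Relative to the SM, the couplings of $H_1$ are

$$\kappa_V=cR_{11}+sR_{12}>0,\qquad \kappa_b=\kappa_\tau=\frac{R_{11}+isR_{13}}{c},\qquad \kappa_t=\frac{R_{12}+icR_{13}}{s},$$

where imaginary parts denote pseudoscalar couplings. We trade the angles $\alpha_1,\alpha_2$ of Ref. [2] for

$$\xi=\kappa_b/\kappa_V=x+iy,\qquad w_1=c^2x,\qquad w_2=1-c^2x .$$

Then

$$(R_{11},R_{12},R_{13})=\kappa_V\left(\frac{w_1}{c},\frac{w_2}{s},y\cot\beta\right),\qquad 1-\kappa_V^2=\tau\kappa_V^2|\xi-1|^2 .\tag{1.2}$$

Unless GeV is written, masses are in units of $v=246.22$ GeV, so that $M_1^2=0.2577$. We define

$$q=\lambda_4-|\lambda_5|,\qquad \ell=\lambda_3+q,\qquad \bar M^2=M_{H^\pm}^2+\tfrac12q,\qquad a=\bar M^2-M_1^2 .\tag{1.3}$$

The scale $\bar M$ extends the soft mass $\mu$ of Ref. [2] to the CP-violating case. For real $\lambda_5$ it equals $\min(\mu,M_A)$. It is related to $M_2$ in Sect. 5.

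## 2. Constraints

### 2.1 Theory constraints

Positivity [5] requires

$$\lambda_1,\lambda_2\ge0,\qquad \min(\lambda_3,\ell)\ge-\sqrt{\lambda_1\lambda_2}.\tag{2.1}$$

We allow equality, so that the allowed regions are closed.

Tree-level unitarity [6] bounds by $\Lambda=8\pi$ the moduli of

$$\lambda_3\pm\lambda_4,\qquad \lambda_3\pm|\lambda_5|,\qquad \lambda_3+2\lambda_4\pm3|\lambda_5|,$$

and of the eigenvalues of

$$\begin{pmatrix}\lambda_1&\lambda_4\\ \lambda_4&\lambda_2\end{pmatrix},\qquad\begin{pmatrix}\lambda_1&|\lambda_5|\\ |\lambda_5|&\lambda_2\end{pmatrix},\qquad\begin{pmatrix}3\lambda_1&2\lambda_3+\lambda_4\\ 2\lambda_3+\lambda_4&3\lambda_2\end{pmatrix}.$$

The last matrix gives $3\lambda_1\le\Lambda$ and $2\lambda_3+\lambda_4\le\Lambda$. Adding linear combinations of the other conditions, we have

$$\lambda_1\le\tfrac{\Lambda}{3},\quad |\lambda_5|\le\tfrac{\Lambda}{3},\quad q\ge-\tfrac{2\Lambda}{3},\quad \ell+q+5|\lambda_5|\le\Lambda,\quad 2\ell-q+|\lambda_5|\le\Lambda .\tag{2.2}$$

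The vacuum must also be the global minimum. This will turn out to be automatic in the region of interest.

### 2.2 Experimental constraints

The main input is a ratio of signal strengths in a common production mode,

$$r=|\xi|^2=R_{b\bar b}/R_{VV}=R_{\tau\tau}/R_{VV}.$$

We keep $r$ as a parameter and illustrate the results for $0.75\le r\le1$. We assume $\kappa_V^2>1/2$. By Eq. (1.2), this implies $w_2>0$, that is, ${\rm Re}\,\kappa_t>0$.

The decay $b\to s\gamma$ now requires $M_{H^\pm}>670$ GeV [7], which excludes all the benchmarks of Ref. [2]. Angular correlations in $H_1\to\tau\tau$ limit the phase $\theta=|\arg\xi|$ to $34^\circ$, modulo the sign of $\kappa_\tau$ [8].

We do not impose the limit on the electron electric dipole moment (EDM) [9]. It generally restricts $\theta$ much more strongly, but it can be evaded by cancellations [3,4]. Our upper bounds hold whether or not such cancellations occur.

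## 3. Allowed parameter space

### 3.1 The general CP-violating case

We use gauge-invariant bilinears [10], $\delta_{ij}=\Phi_i^\dagger\Phi_j-v_iv_j/2$, with $(v_1,v_2)=(c,s)$. By stationarity, the part of $V$ linear in the $\delta_{ij}$ is a Hermitian form that annihilates the vacuum. Hence

$$V-V_0=\tfrac{\lambda_1}{2}\delta_{11}^2+\tfrac{\lambda_2}{2}\delta_{22}^2+\lambda_3\delta_{11}\delta_{22}+\lambda_4|\delta_{12}|^2+{\rm Re}(\lambda_5\delta_{12}^2)+M_{H^\pm}^2|c\Phi_2-s\Phi_1|^2 .\tag{3.1}$$

Conversely, any choice of $\lambda_i$, $\beta$ and $M_{H^\pm}$ defines a potential of the form (1.1).

Write $\lambda_5=|\lambda_5|\bar e^{\,2}$ with $|e|=1$. Let $z=s\eta_1+c\eta_2+i\eta_3$ and $e\cdot z={\rm Re}(\bar ez)$. To first order, $\delta_{11}=c\eta_1$, $\delta_{22}=s\eta_2$ and $\delta_{12}=z/2$. The neutral mass matrix is therefore given by

$$\eta^T\mathcal M^2\eta=Q(c\eta_1,s\eta_2)+\bar M^2\left[(c\eta_2-s\eta_1)^2+\eta_3^2\right]+|\lambda_5|(e\cdot z)^2,\qquad Q=\begin{pmatrix}\lambda_1&\ell\\ \ell&\lambda_2\end{pmatrix},\tag{3.2}$$

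where $Q(\cdot,\cdot)$ is the quadratic form of $Q$.

Introduce

$$W=1+(s^2-c^2)x,\qquad \sigma=|\lambda_5|\,e\,\big(e\cdot(W+iy)\big),\qquad u={\rm Re}\,\sigma .$$

The vector (1.2) is an eigenvector with eigenvalue $M_1^2$ exactly when

$$
\begin{aligned}
Q_1&\equiv\lambda_1w_1+\ell w_2=M_1^2+a(1-x)-u,\\
Q_2&\equiv\ell w_1+\lambda_2w_2=M_1^2-\tau[a(1-x)+u],\\
{\rm Im}\,\sigma&=-ay .
\end{aligned}\tag{3.3}
$$

The first two equations combine to give

$$Q_0\equiv w_1Q_1+w_2Q_2=M_1^2-\tau\left[a(1-x)^2+uW\right].\tag{3.4}$$

The definition of $\sigma$ and the third equation give

$$u^2+a^2y^2=|\lambda_5|(uW-ay^2).\tag{3.5}$$

For $a>0$, it follows that $u$ lies between $0$ and $|\lambda_5|W$.

**Result 1.** *Fix $\tan\beta\ge1$, $a>M_1^2$, and limits $\lambda_1\le\bar\lambda$, $|\lambda_5|\le L$, with $\bar\lambda\ge M_1^2$ and $L>0$. Let $w_1,w_2>0$. There is a potential obeying (2.1) and these limits, with a neutral state of mass $M_1$ and coupling ratio $\xi$, if and only if*

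$$4a(a+L)y^2\le L^2W^2\qquad\text{and}\qquad \bar\lambda\,Q_0\ge Q_1^2-\max(0,\,Q_1-\bar\lambda w_1)^2 .\tag{3.6}$$

*Here $Q_0$ and $Q_1$ are the right-hand sides of (3.4) and (3.3) at*

$$u=u_-\equiv\tfrac12\left[LW-\sqrt{L^2W^2-4a(a+L)y^2}\right].$$

*Any $M_{H^\pm}\ge\bar M$ can then be realized. In every such potential the state is the lightest neutral one, and the vacuum is a global minimum.*

*Necessity.* Here $W\ge1$. Replacing $|\lambda_5|$ by $L$ in Eq. (3.5) gives

$$a(a+L)y^2\le u(LW-u).\tag{3.7}$$

This yields the first condition, and $u\ge u_-$.

By Eq. (2.1), $Q$ is non-negative on the positive quadrant. Since $w_2>0$, this property is equivalent to

$$Q(w_1-p,w_2)=Q_0-2pQ_1+\lambda_1p^2\ge0\qquad\text{for all }p\le w_1 .\tag{3.8}$$

The inequality survives the replacement $\lambda_1\to\bar\lambda$. Minimizing over $p$ then gives the second condition of (3.6), at the actual value of $u$.

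It remains to lower $u$ to $u_-$. This changes the left side of (3.8) by $(u-u_-)(\tau W-2p)$. There are three cases.

- If $x\le1$, the change is non-negative for all $p\le w_1$, because $\tau W-2w_1=\tau(1-x)$.
- If $x>1$ and $Q_1(u_-)<0$, the minimum lies at $p<0$, where the change is again non-negative.
- If $x>1$ and $Q_1(u_-)\ge0$, then at $u_-$ we have $Q_1\le M_1^2\le\bar\lambda$ and $Q_2-Q_1=(1+\tau)a(x-1)+(1-\tau)u_-\ge0$. Thus $Q_0\ge Q_1$, and $\bar\lambda Q_0\ge Q_1^2$ holds directly.

*Sufficiency.* Take $|\lambda_5|=L$ and $e=\sigma/|\sigma|$ with $\sigma=u_--iay$. If $y=0$, take $e=i$. Equation (3.5) shows that this $e$ reproduces $\sigma$.

Set $\lambda_1=\bar\lambda$ and solve (3.3) for $\ell$ and $\lambda_2$. By (3.6) and (3.8), $Q$ is non-negative on the quadrant. Any $M_{H^\pm}\ge\bar M$ fixes $q\le0$, and then $\lambda_3=\ell-q\ge\ell$. Hence (2.1) holds.

*The state is the lightest.* On the plane $\eta_2=0$, Eq. (3.2) gives

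$$\eta^T(\mathcal M^2-M_1^2)\eta=a|z|^2+(\lambda_1-M_1^2)\,\tau({\rm Re}\,z)^2+|\lambda_5|(e\cdot z)^2 .\tag{3.9}$$

This is positive for $\eta\neq0$, since $a>\tau M_1^2$. The null vector (1.2) lies outside this plane, so $\mathcal M^2-M_1^2$ is positive semidefinite.

*The minimum is global.* Since $a>\bar M^2/2\ge c^2\bar M^2$, Eq. (3.3) gives

$$\ell w_2\le\bar M^2-ax\le\bar M^2w_2 .$$

So $\ell\le\bar M^2$, which implies $\lambda_3\le2M_{H^\pm}^2$.

Put $g=\sqrt{\lambda_1\lambda_2}$ and $\zeta=\max(0,-q,\lambda_3-g)$. Then $\zeta\le2M_{H^\pm}^2$, and (2.1) gives $|\lambda_3-\zeta|\le g$. With $\mathcal D=|\Phi_1|^2|\Phi_2|^2-|\Phi_1^\dagger\Phi_2|^2\ge0$, one has the identity

$$\delta_{11}\delta_{22}-|\delta_{12}|^2=\mathcal D-\tfrac12|c\Phi_2-s\Phi_1|^2 .$$

Equation (3.1) becomes

$$
\begin{aligned}
V-V_0={}&\tfrac12\left[\lambda_1\delta_{11}^2+\lambda_2\delta_{22}^2+2(\lambda_3-\zeta)\delta_{11}\delta_{22}\right]+\left[(\lambda_4+\zeta)|\delta_{12}|^2+{\rm Re}(\lambda_5\delta_{12}^2)\right]\\
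&+\zeta\,\mathcal D+(M_{H^\pm}^2-\zeta/2)\,|c\Phi_2-s\Phi_1|^2 ,
\end{aligned}
$$

and each of the four terms is non-negative. This completes the proof.

A general test for the global minimum was given by Ivanov and Silva [11]. Result 1 shows that in this region the test is always passed.

### 3.2 Overview vs $\tan\beta$

The union of the regions (3.6) has a simple shape. Define

$$\Delta=M_1^2+M_1\sqrt{\bar\lambda},\qquad b=a+L,\qquad N=2a+\Delta .$$

Let $\mathcal K(a,L,\Delta)$ be the convex hull of the point $\xi=-1$ and the disc whose diameter is the real interval $[N/b-1,\;N/a-1]$.

**Result 2.** *The closure of the union of the regions (3.6) over $\tan\beta\ge1$ is the part of $\mathcal K(a,L,\Delta)$ with $x\ge0$.*

To see this, take $p=-M_1/\sqrt{\bar\lambda}$ in (3.8). This gives $Q_1\ge-k(Q_0+M_1^2)$, with $k=\sqrt{\bar\lambda}/(2M_1)$. Using $Q_0\le M_1^2-\tau uW$, we obtain

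$$Q_1\ge-M_1\sqrt{\bar\lambda},\qquad u\,(1+k\tau W)\le U\equiv a(1-x)+\Delta .\tag{3.10}$$

Since $W\le1+x$, Eq. (3.7) implies

$$ab\,y^2\le u\,[L(1+x)-u]\qquad\text{for some }0\le u\le U .\tag{3.11}$$

Let $x_T=2N/(a+b)-1$. For $x\ge x_T$ the best choice is $u=U$, and (3.11) describes the disc,

$$ab\,|1+\xi|^2-(a+b)N(1+x)+N^2\le0 .\tag{3.12}$$

For $x\le x_T$ the best choice is $u=L(1+x)/2$. This gives the tangents from $\xi=-1$,

$$4ab\,y^2\le L^2(1+x)^2 .\tag{3.13}$$

Conversely, take an interior point of $\mathcal K$ with $x>0$, and let $\tan\beta\to\infty$. Then $W\to1+x$, $w_1\to0$ and $Q_0\to M_1^2$. The second condition of (3.6) tends to $u_-\le U$. Both conditions hold strictly in the limit, and therefore also at large finite $\tan\beta$. This proves Result 2.

Dividing (3.11) by $a^2$ shows that $\mathcal K$ depends only on $L/a$ and $\Delta/a$, and grows with both.

The closest earlier result known to us is the condition that $\alpha_3$ be real [12]. It bounds the CP-odd admixture of $H_1$ by the splitting $M_3^2-M_2^2$, and at large $\tan\beta$ it corresponds to the straight edges (3.13). It does not involve positivity, which supplies the circular edge (3.12). It is this edge that limits the phase when the rates are close to the SM.

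### 3.3 Unitarity and the measured rate

From now on $\bar\lambda=\Lambda/3$, so that $\Delta=1.727$. Unitarity allows $L=\Lambda/3$, but it often gives a better limit. Define $g_0=M_1\sqrt{\Lambda/3}$, $q_-=\max(0,-q)$, and

$$L_0=\tfrac15(\Lambda+g_0+q_-).$$

For $\lambda_4\ge|\lambda_5|$ this is $L_0=5.32$.

**Result 3.** *Assume positivity, unitarity, $x>0$ and $a\ge2\Delta$ (that is, $\bar M\ge475$ GeV). Then $\xi\in\mathcal K(a,L,\Delta)$ with $L=\min(\Lambda/3,L_0)$. If $r\ge r_0\equiv1-4N/(a+b)+N^2/(ab)$, then*

$$\boxed{\;|\xi-1|^2\le\delta_*^2\equiv\frac{2\Delta(2L-\Delta)+(1-r)\,[\,2aL-(2a+L)\Delta\,]}{2a^2+(2a+L)\Delta}\;}\tag{3.14}$$

The inclusion with $L=\Lambda/3$ follows from Result 2, so consider $L_0$. Equation (3.10) gives $x\le1+\Delta/a\le3/2$ and

$$-\ell w_2=\lambda_1w_1-Q_1\le\tfrac13\Lambda w_1+g_0 .$$

Inserting this in $5|\lambda_5|\le\Lambda-\ell-q$, and using $g_0\le\Lambda/3$, we find

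$$5|\lambda_5|w_2\le5L_0-\left(\tfrac23\Lambda+q_-\right)w_1\le5L_0\left(1-\tfrac12w_1\right).$$

Furthermore,

$$(1+x)w_2-W\left(1-\tfrac12w_1\right)=w_1\left(1-x+\tfrac12W\right)\ge0 .$$

Hence $|\lambda_5|W\le L_0(1+x)$.

If $|\lambda_5|\le L_0$, Result 2 applies with $L=L_0$. Otherwise, Eq. (3.5) gives

$$a(a+L_0)y^2\le u(|\lambda_5|W-u)\le u\,[L_0(1+x)-u],$$

which is again (3.11).

To obtain (3.14), note that for $0<x<x_T$, Eq. (3.13) implies

$$r<x_T^2+\frac{L^2(1+x_T)^2}{4ab}=r_0 .$$

For $r\ge r_0$ the point therefore lies in the disc. Substituting $|1+\xi|^2=1+r+2x$ in (3.12) gives

$$1+x\ge\frac{N^2-ab(1-r)}{2a^2+(a+b)\Delta}.$$

Equation (3.14) follows from $|\xi-1|^2=1+r-2x$.

At $r=1$ we have $\delta_*^2\le\Delta(2L-\Delta)/a^2$. Since $\Delta\to0$ as $M_1\to0$, the phase permitted at SM rates is suppressed by the lightness of the Higgs boson, as well as by the usual decoupling factor.

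### 3.4 The wrong-sign case

A negative $\kappa_b$ is known to obstruct decoupling in the CP-conserving model [13]. We need a version that allows a phase.

**Result 4.** *Assume positivity, unitarity, $\lambda_4\ge|\lambda_5|$, $r\ge3/4$, $\kappa_V^2\ge0.9$ and $M_{H^\pm}\ge670$ GeV. Then $x>0$.*

Suppose that $x\le0$, and put $X=M_{H^\pm}^2-M_1^2$. Then $a=X+q/2\ge X>7.14$.

By Eq. (1.2), $c^2|x|\le\tau|\xi-1|^2/4\le1/36$. Hence $w_2\le37/36$ and $W\le1-|x|+1/18$. Equation (3.5) with $|\lambda_5|\le\Lambda/3$ gives $|y|\le0.4\,|W|$.

If $|x|\le1$, then $0\le W\le1$, and $r\ge3/4$ requires $|x|\ge0.768$. This improves the bounds to $W\le0.29$ and $|y|\le0.116$. In all cases, therefore, $|x|\ge0.85$ and $W\le0.21$.

Since $w_1\le0$, the first of Eqs. (3.3) and the last of Eqs. (2.2) give

$$1.85\left(X+\tfrac12q\right)+M_1^2\le\ell w_2+u\le0.514\,(\Lambda+q-|\lambda_5|)+0.21|\lambda_5| .$$

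With $q\ge0$ this requires $X<6.85$, a contradiction.

## 4. Charged Higgs benchmarks

The $H^\pm W^\mp H_1$ coupling squared is proportional to $1-\kappa_V^2$. We use the tree-level widths [14], with $|V_{tb}|=1$ and $m_b$ neglected in the kinematics. Equation (1.2) then gives

$$\frac{\Gamma(H^+\to W^+H_1)}{\Gamma(H^+\to t\bar b)}=\frac{\kappa_V^2|\xi-1|^2\,M_{H^\pm}^2\,F}{6(m_t^2+m_b^2\tan^4\beta)},\qquad F=\frac{\left[(1-\epsilon_W-\epsilon_1)^2-4\epsilon_W\epsilon_1\right]^{3/2}}{(1-\epsilon_t)^2},\tag{4.1}$$

where $\epsilon_W$, $\epsilon_1$ and $\epsilon_t$ are the squared masses of $W$, $H_1$ and $t$ divided by $M_{H^\pm}^2$. With $m_t=173$ GeV, this reproduces the branching ratios 0.35 and 0.21 of the points $P_4'$ and $P_5'$ of Ref. [2].

Other decay channels only lower the branching ratio. Under the assumptions of Result 3, for every $\tan\beta\ge1$ and every phase,

$$\boxed{\;{\rm BR}(H^\pm\to W^\pm H_1)\le\frac{\rho}{1+\rho},\qquad \rho=\frac{\delta_*^2\,M_{H^\pm}^2\,F}{6m_t^2}\;}\tag{4.2}$$

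If $\lambda_4\ge|\lambda_5|$, then $\bar M\ge M_{H^\pm}$, and we may use $a=M_{H^\pm}^2-M_1^2$ and $L=5.32$. For $\kappa_V^2\ge0.9$, Result 4 also removes the assumption $x>0$. The resulting limits are shown in Table 1.

| $M_{H^\pm}$ [GeV] | $r_0$ | $r=1$ | $r=0.9$ | $r=0.75$ | $r=1$, using only $\theta\le34^\circ$ |
|---|---|---|---|---|---|
| 700 | 0.62 | 0.35 (26°) | 0.38 (28°) | 0.42 (32°) | 0.48 |
| 800 | 0.65 | 0.30 (20°) | 0.34 (23°) | 0.40 (26°) | 0.55 |
| 1000 | 0.72 | 0.23 (14°) | 0.28 (16°) | 0.35 (18°) | 0.66 |
| 1500 | 0.84 | 0.12 (6°) | 0.20 (8°) | – | 0.82 |

*Table 1. Upper limits on ${\rm BR}(H^\pm\to W^\pm H_1)$ and, in brackets, on $\theta$, for $\lambda_4\ge|\lambda_5|$. The limits are rounded up. The dash marks $r<r_0$, where Eq. (3.13) applies instead.*

Every phase limit in the table is below the direct one [8]. At 1 TeV and $r=1$, the straight edges with $L=\Lambda/3$ would still allow $24^\circ$.

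The condition on $\lambda_4$ can be dropped at a price. By Eq. (2.2), one may always use $a=M_{H^\pm}^2-M_1^2-\Lambda/3$ and $L=\Lambda/3$, provided this $a$ is at least $2\Delta$. For $x>0$, $r=1$ and $M_{H^\pm}=1.5$ TeV, the limit is then 0.28.

The construction in Result 1 provides benchmarks directly. We choose $\xi$, $\lambda_1$ and $\lambda_4=|\lambda_5|$, set $u=u_-$, and solve Eq. (3.3). Three points are given in Table 2.

| | $B_1$ | $B_2$ | $B_3$ |
|---|---|---|---|
| $\tan\beta$ | 5 | 5 | 3 |
| $M_{H^\pm}$ [GeV] | 800 | 1000 | 800 |
| $x$ | 0.955 | 0.835 | 0.867 |
| $r$ | 1 | 0.75 | $x^2$ |
| $\lambda_1$ | 8.2 | 8.1 | 8 |
| $\lambda_2$ | 0.2284 | 0.0422 | 0.0185 |
| $\lambda_3$ | −1.3474 | −0.4007 | 1.0226 |
| $\lambda_4=\lvert\lambda_5\rvert$ | 5.28 | 5.1 | 3 |
| $\arg\lambda_5$ | 121.29° | 101.19° | 180° |
| $M_2,\ M_3$ [GeV] | 812, 978 | 1006, 1141 | 821, 907 |
| $\kappa_V$ | 0.998 | 0.998 | 0.999 |
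| Largest unitarity eigenvalue | 25.05 | 25.10 | 25.02 |
| ${\rm BR}(W^\pm H_1)$ | 0.21 | 0.27 | 0.057 |

*Table 2. Benchmark points. The branching ratios include the $tb$ and $\tau\nu$ channels, with $m_b=3$ GeV.*

All three points satisfy positivity and unitarity, and lie in a global minimum. In each case $M_3>M_{H^\pm}+M_W$, so the resonant production advocated in Ref. [2] is available through $H_3$. The usual estimate $T\simeq(M_2-M_{H^\pm})(M_3-M_{H^\pm})/(12\pi^2\alpha v^2)$ gives values between 0.02 and 0.04.

The point $B_1$ has the same branching ratio as $P_5'$, with SM-like tree-level rates, whereas $P_5'$ has $\kappa_V=0.83$. The points $B_1$ and $B_2$ show how closely Eq. (4.2) can be approached. We expect them to violate the EDM limit unless the electron coupling is modified. The point $B_3$ conserves CP, and comes close to the CP-conserving maximum of 0.060 at 800 GeV and $r=0.75$. We have not confronted these points with direct searches.

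## 5. High masses and high $\tan\beta$

We first show that Eq. (3.14) cannot be appreciably improved.

**Result 5.** *Let $\lambda_4=|\lambda_5|$, $M_{H^\pm}\ge670$ GeV and $r_0\le r\le1$. There are points obeying positivity, unitarity and the global-minimum condition with $|\kappa_b-\kappa_V|^2>0.99\,\delta_*^2$.*

Take $L'=5.31$ and $\Delta'=M_1^2+1.46$. The corresponding circle (3.12) meets the real axis once between $0$ and $x_T$, and once above $1$. Since $r_0\ge x_T^2$, it crosses $|\xi|^2=r$. At the crossing, (3.14) is an equality in the primed parameters. Each of the two terms in the numerator is reduced by less than 0.7%, and the denominator decreases.

Keep this $\xi$, and set $u=a(1-x)+\Delta'$ and $\lambda_1=8.29$. Determine $\lambda_4=|\lambda_5|$ from (3.5), $e$ from $\sigma=u-iay$, and $\lambda_3=\ell$ and $\lambda_2$ from (3.3). As $\tan\beta\to\infty$,

$$|\lambda_5|\to5.31,\qquad\lambda_3\to-1.46,\qquad\lambda_2\to M_1^2,\qquad\kappa_V\to1 .$$

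In the limit, all conditions hold strictly:

- $\lambda_3^2=2.132<\lambda_1\lambda_2=2.137$;
- $\lambda_3+2\lambda_4+3|\lambda_5|=25.09<\Lambda$;
- $(2\lambda_3+\lambda_4)^2=5.71<(\Lambda-3\lambda_1)(\Lambda-3\lambda_2)=6.40$;
- the remaining unitarity eigenvalues are below 11 in modulus.

They therefore hold at large finite $\tan\beta$, and Result 1 shows that the minimum is global. This proves Result 5.

The limit (4.2) itself is not attained, because large $\tan\beta$ enhances the $m_b$ term in (4.1). The points $B_1$ and $B_2$ reach about 70% and 76% of it.

Finally, $\bar M$ can be traded for the physical mass $M_2$, with no condition on $\lambda_4$.

**Result 6.** *Assume positivity, unitarity, $\tan\beta\ge2$, $M_2\ge713$ GeV, $x>0$ and $3/4\le r\le1$. With $a_2=M_2^2-M_1^2$ and $L=\Lambda/3$,*

$$a_2(a_2+L)\,y^2\le L(1+x)\left[a_2(1-x)+\Delta\right].\tag{5.1}$$

*In particular, for $r=1$,*

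$$2\sin\frac\theta2\le\frac{\sqrt{2L\Delta}}{a_2}\le\frac{(572\ {\rm GeV})^2}{M_2^2-M_1^2}.\tag{5.2}$$

Take $\eta_2=0$ and $z=ie$ in Eq. (3.9), and put $\varphi=\tau({\rm Re}\,z)^2$. This vector has squared norm $1+\varphi$. Its squared overlap with $H_1$ is at most $\tau|\kappa_b|^2\le\tau$. Hence

$$a+(\lambda_1-M_1^2)\varphi\ge a_2(1+\varphi-\tau).$$

Since $\lambda_1\le\Lambda/3\le M_2^2$, we obtain $a\ge(1-\tau)a_2>6.08$.

Equation (3.7) then gives $|y|\le0.45(1+x)$, so $r\ge3/4$ requires $x>0.1$. Combining (3.7), (3.10) and $W\le1+x$, we have

$$y^2\le\frac{L(1+x)}{1+k\tau(1+x)}\cdot\frac{a(1-x)+\Delta}{a(a+L)},\qquad k(1+x)>3.13 .$$

The last factor decreases with $a$. It is therefore at most $(1-\tau)^{-2}$ times its value at $a=a_2$.

The function $(1+3.13\tau)(1-\tau)^2$ is log-concave. It equals 1 at $\tau=0$ and exceeds 1 at $\tau=1/4$, so it is at least 1 in between. This proves (5.1). Setting $y^2=1-x^2$ gives (5.2).

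Equation (5.1) also limits $|\xi-1|$, and hence the ratio (4.1), in terms of physical masses alone. It concerns only the couplings of $\Phi_1$. It therefore applies also to the bottom quark in the flipped model, and to the $\tau$ lepton in the lepton-specific model, where large phases survive the EDM limit [3]. For $\tan\beta\ge2$, a phase of $10^\circ$ at the SM rate would require a second neutral scalar below 1.4 TeV.

## 6. Summary

We have determined exactly which couplings of the lightest Higgs boson are compatible with a stable vacuum, for given $\tan\beta$, $\bar M$ and limits on $\lambda_1$ and $|\lambda_5|$. The union of these regions is bounded by a circular arc and two tangents.

With unitarity, one measured ratio of rates then limits both the CP phase of the down-type Yukawa couplings and the branching ratio for $H^\pm\to W^\pm H_1$, without a scan. For $\lambda_4\ge|\lambda_5|$, SM-like rates and $M_{H^\pm}=1$ TeV, the limits are $14^\circ$ and 0.23. The direct measurement of the phase allows $34^\circ$ and 0.66.

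The bound on the coupling is optimal to within 1%, and explicit points reach about 70% or more of the bound on the branching ratio. Loop corrections, the EDM and direct searches are not included. The last two can only reduce the allowed region further.

## References

[1] ATLAS Collaboration, Phys. Lett. B 716 (2012) 1; CMS Collaboration, Phys. Lett. B 716 (2012) 30.

[2] L. Basso, A. Lipniacka, F. Mahmoudi, S. Moretti, P. Osland, G. M. Pruna and M. Purmohammadi, arXiv:1305.3219; JHEP 11 (2012) 011.

[3] T. Biekötter, D. Fontes, M. Mühlleitner, J. C. Romão, R. Santos and J. P. Silva, arXiv:2403.02425.

[4] R. Boto et al., arXiv:2601.15227.

[5] N. G. Deshpande and E. Ma, Phys. Rev. D 18 (1978) 2574.

[6] S. Kanemura, T. Kubota and E. Takasugi, Phys. Lett. B 313 (1993) 155; I. F. Ginzburg and I. P. Ivanov, Phys. Rev. D 72 (2005) 115010.

[7] M. Misiak et al., arXiv:2608.29863.

[8] ATLAS Collaboration, Eur. Phys. J. C 83 (2023) 563. We use the 95% CL limit as quoted in Ref. [4].

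[9] T. S. Roussy et al., Science 381 (2023) 46.

[10] M. Maniatis, A. von Manteuffel, O. Nachtmann and F. Nagel, Eur. Phys. J. C 48 (2006) 805; I. P. Ivanov, Phys. Rev. D 75 (2007) 035001.

[11] I. P. Ivanov and J. P. Silva, arXiv:1507.05100.

[12] S. Inoue, M. J. Ramsey-Musolf and Y. Zhang, Phys. Rev. D 89 (2014) 115023; C.-Y. Chen, S. Dawson and Y. Zhang, arXiv:1503.01114.

[13] P. M. Ferreira, J. F. Gunion, H. E. Haber and R. Santos, Phys. Rev. D 89 (2014) 115003.

[14] J. F. Gunion, H. E. Haber, G. L. Kane and S. Dawson, *The Higgs Hunter's Guide*, Front. Phys. 80 (2000) 1.
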